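\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Rm{\operatorname{Rm}}
\def\Sc{\mathcal S}
\numberwithin{equation}{section}

\begin{document}
\title[Gap theorems]{Gap theorems for the holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By following the holonomy of loops which expand along complex lines, we prove gap theorems for complete K\"ahler manifolds whose holomorphic sectional curvature is nonnegative, or nonpositive. No sign of the Ricci curvature and no topological condition is assumed. Such a manifold is flat if its volume growth has order greater than two and its scalar curvature is bounded in absolute value by a nonincreasing $k(r)$ with $\int^\infty rk(r)\,dr<\infty$. For Euclidean volume growth and dimension at least two, a frequency monotonicity on the loop space gives the optimal rate $o(r^{-2})$. On the other hand, Ni's `positive mass' theorem is shown to fail for nonnegative holomorphic sectional curvature.
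\end{abstract}

\maketitle

\section{Introduction}

Let $M^m$ be a connected complete noncompact K\"ahler manifold of complex dimension $m$, with scalar curvature $\Sc$. Fix $o\in M$, let $r$ be the distance to $o$, and let $V_x(s)$ be the volume of the ball $B_x(s)$. The following is the main result of Ni \cite{N}.

\begin{theorem}\label{ni}
If $M$ has nonnegative bisectional curvature and is not flat, then
\begin{equation}\label{mass}
\liminf_{r\to\infty}\frac{r^2}{V_o(r)}\int_{B_o(r)}|\Sc|\,d\mu>0.
\end{equation}
In particular the average of $\Sc$ over $B_o(r)$ cannot be $o(r^{-2})$.
\end{theorem}

The subject began with Siu--Yau \cite{SY} and Mok--Siu--Yau \cite{MSY}, who assumed the pointwise decay $O(r^{-2-\epsilon})$. They treated simply connected manifolds of nonpositive sectional curvature, and manifolds of nonnegative bisectional curvature and maximal volume growth. Riemannian versions are in \cite{GW, ESS, Dr, PT}, and Theorem \ref{ni} was preceded by \cite{CZ, NT}. Afterwards Ni--Niu \cite{NN} proved the gap theorem when the Ricci and the orthogonal bisectional curvature are both nonnegative. Liu \cite{L2} showed that the lower limit in (\ref{mass}) is a limit, and Chan--Lee \cite{CL} proved the gap theorem for nonnegative complex sectional curvature.

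The hypotheses of these gap theorems all fix the sign of the Ricci curvature. The holomorphic sectional curvature $H$ does not. Nevertheless $H$ determines the curvature tensor, and by Liu \cite{L1} the Liouville theorem used in \cite{NT} needs only $H\ge0$. One is thus led to ask if a sign of $H$ alone produces a gap. To our knowledge this was unknown even at the decay rate of \cite{MSY}. The purpose of this paper is to prove that it does, for both signs at once. We call $H$ {\it semi-definite} if $H\ge0$ everywhere or $H\le0$ everywhere.

\begin{theorem}\label{main1}
Let $M$ have semi-definite holomorphic sectional curvature. Assume that
\begin{equation}\label{dini}
|\Sc|\le k(r),\qquad \int_0^\infty rk(r)\,dr<\infty
\end{equation}
for a nonincreasing function $k$, and that
\begin{equation}\label{growth}
\limsup_{r\to\infty}\frac{\log V_o(r)}{\log r}>2.
\end{equation}
Then $M$ is flat.
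\end{theorem}

Here $M$ may collapse at infinity. When it does not, we reach the optimal rate. We say that $M$ has {\it Euclidean volume growth} if, for some $\nu>0$,
\begin{equation}\label{euclid}
V_x(s)\ge \nu s^{2m},\qquad V_o(s)\le \nu^{-1}s^{2m}\qquad\mbox{for all } x\in M,\ s>0.
\end{equation}
For nonnegative Ricci curvature this is the usual maximal volume growth.

\begin{theorem}\label{main2}
Let $M^m$, $m\ge2$, have semi-definite holomorphic sectional curvature and Euclidean volume growth. If $\Sc=o(r^{-2})$, then $M$ is holomorphically isometric to $\C^m$.
\end{theorem}

The number $2$ in (\ref{growth}) is sharp: take the product of a flat torus and a smoothed two-dimensional cone. The rate $o(r^{-2})$ cannot be relaxed to $O(r^{-2})$, as the affine quadric shows for $H\le 0$, and unitary invariant metrics on $\C^m$ \cite{WZ} show for $H\ge0$. By the Eguchi--Hanson metric, neither theorem holds with the Ricci curvature in place of $H$.

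The proofs in \cite{MSY, NT, N, NN} for nonnegative curvature start from the Ricci form as a closed positive $(1,1)$-form, and solve a Poincar\'e--Lelong or a heat equation for it. Those for nonpositive curvature rely on the convexity of the distance function. Neither is available here. For instance the manifolds of Section 5 have $H\ge0$ and contain compact curves on which the Ricci form has negative integral.

Our method has three steps. First we exponentiate a disc in a complex line of $T_xM$. To first order, the holonomy of its boundary measures the integral of $H$ over the disc. Since $H$ has a sign, its gradient on the unit sphere is controlled by $\sqrt{|H|}$, and therefore every error is a small multiple of {\it that same integral}. Hence $H$ vanishes identically on a disc which stays in a region of small curvature and has trivial holonomy at infinity. Secondly we find such a disc from (\ref{growth}), and slide it by parallel translation through all of $M$. This proves Theorem \ref{main1}. Thirdly, at the rate $o(r^{-2})$ the errors from different scales are no longer summable. We then expand the loop by the $H^1$-gradient flow of the symplectic area, and show that a frequency in the manner of Almgren is monotone along this flow.

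Concerning averages we have one positive and one negative statement.

\begin{corollary}\label{coro}
In Theorem \ref{main2} the assumption $\Sc=o(r^{-2})$ can be replaced by $|\nabla\Sc|=O(r^{-3})$ together with $\frac1{V_o(r)}\int_{B_o(r)}|\Sc|\,d\mu=o(r^{-2})$.
\end{corollary}

\begin{theorem}\label{example}
For each $m\ge2$ there is a complete nonflat K\"ahler manifold $M^m$ with $H\ge0$ for which the lower limit in (\ref{mass}) is zero.
\end{theorem}

Thus the relative monotonicity of \cite{N} has no analogue for $H\ge0$. We stress that Theorems \ref{main1} and \ref{main2} assume pointwise decay, so they do not contain Theorem \ref{ni}. We do not know whether a semi-definite $H$ and an average of order $o(r^{-2})$, along all radii, force flatness with no further assumption.

\section{A general holonomy estimate}

We write $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$ and $H(X)=R(X,JX,JX,X)$ for real vectors of any length. Fix $\sigma\in\{1,-1\}$ with $\sigma H\ge0$. In this section $C$ depends only on $m$.

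\begin{lemma}\label{algebra}
At every point, $|\Rm|\le C|\Sc|$ and
\begin{equation}\label{glaeser}
|R(X,JX)X|^2\le C\,|\Rm|\,|H(X)|\,|X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Berger's formula $\Sc$ is a positive multiple of the mean of $H$ over the unit sphere. The mean of $|H|$ is a norm on the space of K\"ahler curvature tensors. This gives the first claim. For the second let $|X|=1$. The K\"ahler symmetries give $dH_X(Y)=4R(Y,JX,JX,X)$, so $|dH_X|=4|R(X,JX)X|$. For $|Y|\le1$,
$$
0\le \sigma H(X+Y)\le |H(X)|+\sigma\, dH_X(Y)+C|\Rm||Y|^2 .
$$
Since $|dH_X|\le C|\Rm|$, we may take for $Y$ the minimizer of the right hand side. (This is the usual proof of Glaeser's inequality.)
\end{proof}

By the symmetries of $R$, (\ref{glaeser}) controls every component of $R$ with three entries in the complex line of $X$. Note also that if $H$ vanishes on an open set of unit vectors at $x$, then $\Rm(x)=0$, because $H$ is a polynomial.

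Let $c:\R/2\pi\Z\to M$ be a loop. On vector fields along $c$ let $(\cdot,\cdot)$ and $\|\cdot\|$ be the real $L^2$ product and norm for the measure $d\theta/2\pi$. Put
$$
L=-J\nabla_\theta,\qquad X=-J\partial_\theta c .
$$
For a round circle in a complex line of $\C^m$, $X$ is the radius vector and $LX=X$. In general $L$ is self-adjoint and commutes with $J$. Its spectrum consists of the $\lambda$ for which $e^{-2\pi\sqrt{-1}\lambda}$ is an eigenvalue of the holonomy of $c$. Define
$$
\delta(c)=\max\{\operatorname{dist}(\lambda,\Z)\,|\,\lambda\in\operatorname{spec}L\}.
$$
Then $2\pi\delta(c)$ is the distance from the holonomy to the identity, for the bi-invariant length metric on $\mathsf U(m)$ given by the operator norm. The variation formula for the holonomy shows that, for a homotopy $c_t$,
\begin{equation}\label{stokes}
|\delta(c_1)-\delta(c_0)|\le C\int_0^1\!\!\int_0^{2\pi}|\Rm|\,|\partial_tc|\,|\partial_\theta c|\,d\theta\,dt .
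\end{equation}

For a unit vector $v\in T_xM$ and $\rho>0$, let $\gamma_\theta(s)=\exp_x(se^{\theta J}v)$, $T=\gamma_\theta'$ and $c(\theta)=\gamma_\theta(\rho)$. Set
\begin{equation}\label{eh}
\epsilon=\sup_\theta\int_0^\rho s|\Rm|\,ds,\qquad
h_\theta=\int_0^\rho s|H(T)|\,ds,\qquad h=\int_0^{2\pi}h_\theta\,\frac{d\theta}{2\pi}.
\end{equation}

\begin{proposition}\label{disc}
There is $\epsilon_0=\epsilon_0(m)>0$ such that if $\epsilon\le\epsilon_0$, then along $c$
\begin{equation}\label{disc1}
\big|((L-1)T,T)+\sigma h\big|+\|(L-1)T\|^2+\|\rho^{-1}X-T\|^2\le C\epsilon h ,
\end{equation}
and consequently $h\le2\delta(c)$.
\end{proposition}

\begin{proof}
Write the Jacobi field $\partial_\theta\gamma_\theta$ as $sJT+P$. Then $P(0)=P'(0)=0$ and
$$
P''=-sR(JT,T)T-R(P,T)T .
$$
By (\ref{glaeser}) and Cauchy--Schwarz, $\int_0^\rho s|R(JT,T)T|\,ds\le C\sqrt{\epsilon h_\theta}$. Since $|P|\le s\sup|P'|$, we get $\sup|P'|\le C\sqrt{\epsilon h_\theta}+C\epsilon\sup|P'|$. So for small $\epsilon_0$,
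$$
|P'|+s^{-1}|P|\le C\sqrt{\epsilon h_\theta}.
$$
Pair the equation with the parallel field $JT$ and use (\ref{glaeser}) once more:
$$
\big|\langle P',JT\rangle(\rho)+\sigma h_\theta\big|\le\int_0^\rho|R(P,T,T,JT)|\,ds\le C\epsilon h_\theta .
$$
Along $c$ we have $\nabla_\theta T=JT+P'$. Hence $(L-1)T=-JP'$, and also $X=\rho T-JP$. This proves (\ref{disc1}).

On the spectrum of $L$ one has $|\lambda-1|\le2(\lambda-1)^2+\delta(c)$, as is seen by separating the cases $|\lambda-1|\ge\frac12$ and $|\lambda-1|<\frac12$. As $\|T\|=1$, the spectral theorem and (\ref{disc1}) give $h\le\delta(c)+C\epsilon h$.
\end{proof}

\section{The proof of Theorem \ref{main1}}

By Lemma \ref{algebra} we may assume that $|\Rm|\le k(r)$. Since $k$ is monotone, $k=o(r^{-2})$. We first record that, in the barrier sense,
\begin{equation}\label{hess}
\nabla^2(r^2/2)\le(1+o(1))g\qquad\mbox{as } r\to\infty .
\end{equation}
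This needs only $|\Rm|=o(r^{-2})$. In the second variation along a minimal segment from $o$ of length $r$, use fields which vanish on $[0,\tau r]$ and are linear afterwards, with $\tau$ arbitrarily small. In particular $\Delta r^2\le C$, and so $V_o(2r)\le CV_o(r)$.

Let $b=\lim_{t\to\infty}(t-d(\cdot,\partial B_o(t)))$ be the Busemann function. It is $1$-Lipschitz, $b\le r$, and from each point there issues a ray along which $b$ grows at unit rate. Put $\kappa(t)=\int_t^\infty k$, so that $\int^\infty\kappa<\infty$. If $u$ is the restriction of $b$ to a unit speed geodesic, the second variation along these rays gives
\begin{equation}\label{convex}
u''\ge-\kappa(u)\qquad\mbox{where } u>0,
\end{equation}
in the barrier sense and hence as distributions. Suppose that $\alpha, B>0$ and
\begin{equation}\label{crit}
u\ge B\ \mbox{ on }[s_0,s_1],\qquad \frac{u(s_1)-u(s_0)}{s_1-s_0}\ge\alpha,\qquad 4\int_B^\infty\kappa<\alpha^2 .
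\end{equation}
Then $u'\ge\alpha$ at some point of $[s_0,s_1]$. From there on, as long as $u'\ge\alpha/2$, the total decrease of $u'$ is at most $\frac2\alpha\int_B^\infty\kappa<\frac\alpha2$. Therefore
\begin{equation}\label{escape}
u(s)\ge B+\frac\alpha2(s-s_1)\qquad\mbox{for all } s\ge s_1 .
\end{equation}

For $w$ in the unit tangent bundle $SM$ let $\gamma_w$ be its geodesic, and define
$$
\mathcal E=\Big\{w\,\Big|\,\liminf_{s\to\infty}\frac{b(\gamma_w(s))}{s}>0\Big\},\qquad
\epsilon(w)=\int_0^\infty s|\Rm|(\gamma_w(s))\,ds .
$$
The last assertion of the next lemma is due to Kasue \cite{K}.

\begin{lemma}\label{esc}
The set $\mathcal E$ is open, and $\epsilon$ is finite and continuous on it. For $w$ in a compact subset of $\mathcal E$ there are uniform bounds
$$
b(\gamma_w(s))\ge C^{-1}s-C,\qquad |Y(s)|\le C(1+s)(|Y(0)|+|Y'(0)|),
$$
where $Y$ is any Jacobi field along $\gamma_w$. Moreover $b/r\to1$ as $r\to\infty$.
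\end{lemma}

\begin{proof}
Given $w\in\mathcal E$, we can choose $\alpha$, $B$, $s_0$, $s_1$, in this order, so that (\ref{crit}) holds with strict inequalities. These persist near $w$, and (\ref{escape}) gives the openness and the first bound. The claim on $\epsilon$ follows by dominated convergence, and the bound on $Y$ by Gronwall's inequality.

Let $x_i\to\infty$, $r_i=r(x_i)$, and write $x_i=\gamma_{w_i}(r_i)$ with $w_i\in S_oM$. Along a subsequence $w_i\to w$, where $\gamma_w$ is a ray. Then $b(\gamma_w(s))=s$, so $w\in\mathcal E$. The bound on Jacobi fields gives $d(x_i,\gamma_w(r_i))\le Cr_i|w_i-w|$. Hence $b(x_i)\ge r_i-o(r_i)$.
\end{proof}

Let $\mathcal U$ be the set of $v\in SM$ such that the circle $\theta\mapsto e^{\theta J}v$ lies in $\mathcal E\cap\{\epsilon<\epsilon_0\}$ and is contractible in $\mathcal E$. By the lemma, $\mathcal U$ is open.

\begin{proposition}\label{slide}
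If $\mathcal U\ne\emptyset$, then $M$ is flat.
\end{proposition}

\begin{proof}
Let $v\in\mathcal U$, and let $c_\rho(\theta)=\exp(\rho e^{\theta J}v)$. Apply the map $w\mapsto\gamma_w(\rho)$ to a smooth contraction of the circle in $\mathcal E$. By (\ref{stokes}) and Lemma \ref{esc},
$$
\delta(c_\rho)\le C\rho^2k(C^{-1}\rho-C)\to0\qquad\mbox{as }\rho\to\infty .
$$
The quantity $h$ in (\ref{eh}) is nondecreasing in $\rho$, so it vanishes by Proposition \ref{disc}. Thus for each $s\ge 0$, $H$ vanishes on the image of $\mathcal U$ under the time $s$ geodesic flow. That image is open. Hence
\begin{equation}\label{flatplane}
\Rm=0\quad\mbox{on }\ \exp(\C v)\qquad\mbox{for all } v\in\mathcal U .
\end{equation}

Now let $v(t)$ be the parallel translate of some $v\in\mathcal U$ along any unit speed geodesic $\eta$ starting at its foot point. Suppose that $v(t)\in\mathcal U$ for $0\le t<t_0$. By continuity, $\Rm=0$ on $\exp(\C v(t))$ for all $t\le t_0$. So the Jacobi fields $s\mapsto\partial_t\exp(se^{\theta J}v(t))$, which have zero initial derivative, are parallel and of unit length. The geodesic of $e^{\theta J}v(t_0)$ therefore stays within distance $t_0$ of the geodesic of $e^{\theta J}v$, and $e^{\theta J}v(t_0)\in\mathcal E$. The circle of $v(t_0)$ is homotopic in $\mathcal E$ to that of $v$, and $\epsilon=0$ on it. Hence $v(t_0)\in\mathcal U$. As $\mathcal U$ is open, $v(t)\in\mathcal U$ for all $t$. Every point of $M$ lies on some $\eta$, and (\ref{flatplane}) finishes the proof.
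\end{proof}

To find an element of $\mathcal U$ we blow down $b$ in the tangent spaces. Let $x_i\to\infty$ and $r_i=r(x_i)$. Identify $T_{x_i}M$ with $\C^m$ unitarily, and put
$$
\beta_i(w)=r_i^{-1}\,b(\exp_{x_i}(r_iw)).
$$
Then $\beta_i(0)\to1$, and $\beta_i$ is $1$-Lipschitz on lines through $0$. We shall use the following fact.

\smallskip
($*$) {\it If $\Omega\ni0$ is bounded, open and convex, and $\beta_i\ge\tau>0$ on $\Omega$ for large $i$, then a subsequence converges uniformly on $\Omega$ to a convex $1$-Lipschitz function.}
\smallskip

\noindent Indeed $r\ge\tau r_i$ on the image of $\Omega$. By Rauch's theorem the rescaled pull-back metrics converge uniformly to the Euclidean one, and so their short minimal geodesics converge to segments. Now use Arzel\`a--Ascoli, (\ref{convex}), and $r_i\kappa(\tau r_i)\to0$.

In particular ($*$) applies to $\mathbb B=\{|w|<\frac14\}$. We call any limit $\beta$ on $\mathbb B$ obtained in this way a {\it blow-down}.

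\begin{proposition}\label{three}
If a blow-down $\beta$ has three subgradients $u_1,u_2,u_3$, at any points of $\mathbb B$, which are linearly independent over $\R$, then $\mathcal U\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $\ell_j$ be the affine function with gradient $u_j$ which supports $\beta$ at $w_j\in\mathbb B$. Then $\ell_j(0)\ge1-2|w_j|\ge\frac12$. We claim that
\begin{equation}\label{support}
\beta_i\ge\ell_j-o(1)\qquad\mbox{locally uniformly on }\{\ell_j>0\}.
\end{equation}
Fix $\tau\in(0,\frac12)$. For $t\ge\frac14$ the convex set $\Omega_t=\{\ell_j>\tau,\ |w|<t\}$ contains $0$ and $w_j$. The estimate holds uniformly on $\Omega_{1/4}$. If it holds on $\Omega_t$, then $\beta_i\ge\tau/3$ on $\Omega_{t+\tau/2}$ for large $i$. By ($*$) every subsequential limit there is convex. It equals $\beta$ near $w_j$, so it lies above $\ell_j$. Induction proves (\ref{support}).

Next we choose a complex line. Let $E$ be the real span of the $u_j$. Since $\dim E$ is odd, there is $u=\sum a_ju_j$ with all $a_j>0$ and $Ju\notin E$. A basis $e_1,e_2$ of $E\cap u^\perp$ then projects to $\R$-independent vectors in $W=(\C u)^\perp$. Let $z_1,z_2$ be the complex linear forms on $W$ with $\operatorname{Re}z_p=\langle e_p,\cdot\rangle$. They are not real multiples of each other, so $\operatorname{Im}(\overline{z_1(v)}z_2(v))\ne0$ for some unit $v\in W$. This says that the orthogonal projection of $\C v$ to $E$ is injective.

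Let $\Sigma$ be the closed hemisphere of unit vectors in $\C v+[0,\infty)u$. For $w\in\Sigma$ the numbers $\langle u_j,w\rangle$ are not all zero, and $\sum a_j\langle u_j,w\rangle\ge0$. Hence $\max_j\langle u_j,w\rangle\ge2\alpha$ on $\Sigma$ for some $\alpha>0$. By (\ref{support}),
$$
\beta_i(sw)\ge\tfrac12+2\alpha s-o(1)\qquad\mbox{for } w\in\Sigma,\ 0\le s\le1/\alpha .
$$
Regard $\Sigma$ as a subset of $S_{x_i}M$. For large $i$, (\ref{crit}) holds along all its geodesics with $B=r_i/4$, $s_0=0$ and $s_1=r_i/\alpha$. So $b(\gamma_w(s))\ge C^{-1}(r_i+s)$ for all $s\ge0$ and $w\in\Sigma$, with $C$ independent of $i$. Thus $\Sigma\subset\mathcal E$, and $\sup_\Sigma\epsilon\le C^2\int_{r_i/C}^\infty tk(t)\,dt\to0$. Since $\Sigma$ is a disc bounded by the circle of $v$, we have $v\in\mathcal U$ for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $M$ is not flat. By the two propositions, every blow-down satisfies $\beta=\beta\circ\pi$, where $\pi$ is the orthogonal projection to some real $2$-plane. As $b/r\to1$, $\beta$ is also the limit of $r/r_i$. So $\beta^2-|w|^2$ is concave by (\ref{hess}), while $\beta^2$ is convex. Restricting to the plane we find that $\beta$ is differentiable at $0$, and
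$$
0\le\beta^2(w)-1-2\langle\nabla\beta(0),w\rangle\le|\pi w|^2 .
$$
Moreover $|\nabla\beta(0)|=1$, since $r$ decreases at unit rate toward $o$.

We transfer this to $M$. For $R>0$ put $q=r^2/R^2$, and for $w\in S_xM$ put $y=\exp_x(\tau Rw)$. Let $q(x)$ range in a compact subset of $(0,\infty)$, and let $\tau$ be small. Every sequence of points tending to infinity has a subsequence with a blow-down. Therefore, uniformly in $x$ as $R\to\infty$,
\begin{equation}\label{means}
\begin{aligned}
\int_{S_xM}(q(y)-q(x))\,dw&\le\frac{\tau^2}m+o(1),\\
\int_{S_xM}(q(y)-q(x))^2\,dw&=\frac{2\tau^2}{m}\,q(x)+O(\tau^3)+o(1).
\end{aligned}
\end{equation}
Here $dw$ has total mass one. The involution $w\mapsto-\gamma_w'(\tau R)$ of $SM$ exchanges $x$ and $y$, and preserves the Liouville measure. Hence for $0\le\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{liouville}
2\int_{SM}\phi(q(x))\,(q(y)-q(x))=-\int_{SM}\big(\phi(q(y))-\phi(q(x))\big)(q(y)-q(x)).
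\end{equation}

By (\ref{growth}), $V_o(r)/r^{2+2\eta}$ is unbounded on $[1,\infty)$ for some $\eta>0$. Choose $R_i\to\infty$ such that its maximum over $[1,R_i]$ is attained at $R_i$. Push $d\mu/V_o(R_i)$ forward by $r^2/R_i^2$. By the doubling of $V_o$, a subsequence converges to a locally finite measure $\mathfrak m$ on $(0,\infty)$. By the choice of $R_i$,
$$
\mathfrak m((0,s))\le s^{1+\eta}\quad\mbox{for } s\le1,\qquad \mathfrak m([\tfrac12,1])\ge\tfrac12 .
$$
Divide (\ref{liouville}) by $\tau^2V_o(R_i)$, use (\ref{means}), and let $i\to\infty$ and then $\tau\to0$. We obtain $\int(\phi+q\phi')\,d\mathfrak m\ge0$. Since $q\phi$ is an arbitrary nonnegative test function, $\mathfrak m$ has a nonincreasing density. The first bound above then forces $\mathfrak m=0$, which contradicts the second.
\end{proof}

\section{A frequency monotonicity}

We return to a general loop $c$, with $L$ and $X$ as in Section 2. Put
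$$
a^2=1-\frac\sigma2,\qquad A=1+a^2,\qquad F(\lambda)=\frac{A\lambda}{\lambda^2+a^2}.
$$
The point of this choice is that
\begin{equation}\label{F}
F(1)=1,\qquad F'(1)=-\frac{\sigma}{2A},\qquad \sup_{\Z\setminus\{1\}}F<1 .
\end{equation}
Consider the flow
\begin{equation}\label{flow}
\partial_tc=U,\qquad U=A(L^2+a^2)^{-1}X .
\end{equation}
The field $U$ is smooth on the Hilbert manifold of $H^1$-loops, which is complete (see \cite{Kl}). Up to a constant factor it is the gradient of the locally defined symplectic area, for the metric $\|\nabla_\theta V\|^2+a^2\|V\|^2$. Along the flow $\nabla_tX=LU=F(L)X$. For a nonconstant loop define its {\it radius} and its {\it frequency} by
$$
\rho=\|X\|,\qquad N=\frac{(F(L)X,X)}{\rho^2}=\frac{d}{dt}\log\rho .
$$
Since $F$ is bounded and $\|U\|_{H^1}\le C\rho$, the flow exists for all time. The computations below need only $X\in L^2$. In the next two statements $C$ depends only on $m$, and we write
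$$
\delta=\delta(c),\qquad \varepsilon=\rho^2\sup_c|\Rm|,\qquad D=\rho^{-1}\|(F(L)-N)X\| .
$$

\begin{theorem}\label{mono}
There is $\delta_0=\delta_0(m)>0$ such that at any time when $\delta$, $\varepsilon$ and $|N-1|$ are at most $\delta_0$, a solution of (\ref{flow}) satisfies $\frac{d}{dt}N\ge D^2\ge 0$.
\end{theorem}

\begin{proof}
For an operator, let a dot denote the commutator with $\nabla_t$. Then $\dot L=-JR(U,JX)$, which is symmetric. Let $G_\pm=(L\mp aJ)^{-1}$. We have
$$
G_+^*=G_-,\qquad F(L)=\frac A2(G_++G_-),\qquad \dot G_\pm=-G_\pm\dot LG_\pm ,
$$
and $AG_\pm X=(L\pm aJ)U$. Differentiating $N$ thus gives
\begin{equation}\label{dN}
\frac{dN}{dt}=2D^2+\frac1{A\rho^2}\big(JR(U,JX)(L+aJ)U,\ (L-aJ)U\big).
\end{equation}
By (\ref{F}) there is $\xi$ near $1$ with $F(\xi)=N$. Put $P=(L-\xi)U$ and $Q=(L+\xi)P$, so that
\begin{equation}\label{PQ}
AX=(\xi^2+a^2)U+Q,\qquad (L\pm aJ)U=(\xi\pm aJ)U+P .
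\end{equation}
We have the identity
$$
F(\lambda)-F(\xi)=\frac{A(\lambda-\xi)(a^2-\lambda\xi)}{(\lambda^2+a^2)(\xi^2+a^2)} .
$$
The spectrum of $L$ is close to $\Z$, while $a^2$ is a half-integer. So $|a^2-\lambda\xi|\ge C^{-1}(1+|\lambda|)$ on the spectrum, and the spectral theorem yields
\begin{equation}\label{Pbound}
\sup|P|+\|Q\|\le C\|P\|_{H^1}\le C\|(F(L)-F(\xi))X\| .
\end{equation}
The right hand side is $CD\rho$. Also $|U|+|P|\le C\rho$.

Insert (\ref{PQ}) into (\ref{dN}). The endomorphism $JR(U,JU)$ is symmetric, commutes with $J$, and satisfies $\langle JR(U,JU)U,U\rangle=H(U)$. Hence the part of the integrand which contains neither $P$ nor $Q$ is
$$
A^{-1}(\xi^2+a^2)(\xi^2-a^2)H(U)\ge C^{-1}|H(U)| ,
$$
because $\xi^2-a^2$ is close to $\sigma/2$. A term with exactly one factor $P$ or $Q$ has three entries in $\C U$. By (\ref{glaeser}) it is bounded by $C\sqrt{\varepsilon|H(U)|}\,(|P|+|Q|)$. The remaining terms are bounded by $C\varepsilon|P|(|P|+|Q|)$. So the integrand is at least $-C\varepsilon(|P|^2+|Q|^2)$, and $\frac{d}{dt}N\ge(2-C\varepsilon)D^2$.
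\end{proof}

\begin{lemma}\label{round}
Let $\delta\le\delta_0$. Then $N\le1+C\delta$. If moreover $N\ge1$, then at every point of the loop
\begin{equation}\label{round1}
\big||U|-\rho\big|+|\nabla_tU-U|\le C(\sqrt\delta+\varepsilon)\rho .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{F}) the bounded function $1+C\delta-F$ is nonnegative on the spectrum. This gives the first claim. If $N\ge1$, its mean for the normalized spectral measure of $X$ is at most $C\delta$. Hence $\|(F(L)-1)X\|\le C\sqrt\delta\rho$. By (\ref{Pbound}) with $\xi=1$, $\|(L-1)U\|_{H^1}\le C\sqrt\delta\rho$. Since $A(X-U)=(L+1)(L-1)U$ and $|\partial_\theta|U||\le|(L-1)U|$, the bound on $|U|-\rho$ follows. Differentiating $U=AG_+G_-X$ gives
$$
\nabla_tU-U=AG_+G_-(F(L)-1)X-G_+\dot LU-AG_+G_-\dot LG_-X .
$$
Here $G_\pm:L^2\to L^\infty$ have norm at most $C$, and $\dot L:L^\infty\to L^2$ has norm at most $C\varepsilon$.
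\end{proof}

We also need that $M$ is conical at infinity. The next lemma is close to results of Bando--Kasue--Nakajima \cite{BKN}, Lott \cite{Lo} and Tian--Viaclovsky \cite{TV}. Their hypotheses differ from ours, so we give a proof.

\begin{lemma}\label{cone}
Assume (\ref{euclid}), $m\ge2$ and $|\Rm|=o(r^{-2})$. Then there are a compact set $K$ and a vector field $Z$ on $M\setminus K$ with the following properties.

(i) $|Z|/r\to1$ and $|\nabla Z-\operatorname{id}|\to0$ as $r\to\infty$.

(ii) For loops $c$ in $\{\rho/2\le r\le2\rho\}$ which have length at most $2\pi\rho$ and are contractible in $M\setminus K$, one has $\delta(c)\to0$ uniformly as $\rho\to\infty$.
\end{lemma}

\begin{proof}
Let $R_i\to\infty$ and $\tau>0$. After rescaling, the annuli $\{\tau R_i\le r\le R_i/\tau\}$ have bounded volume and curvature tending to zero. Their injectivity radius is bounded below by \cite{CGT}. By the Cheeger--Gromov compactness theorem and a diagonal argument, a subsequence converges locally in $C^{1,\alpha}$ to a flat, possibly disconnected manifold $Y$. It carries a proper function $r:Y\to(0,\infty)$ with $|\nabla r|=1$ almost everywhere, and $\nabla^2(r^2/2)\le g$ by (\ref{hess}).

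Put $\Theta(s)=V_o(s)/s^{2m}$. Then $\Theta(sR_i)$ converges locally uniformly to the corresponding ratio $\Theta_Y(s)$ of $Y$. Integrating $\Delta(r^2/2)\le2m$ shows that $\Theta_Y$ is nonincreasing. If it is constant, then $\nabla^2(r^2/2)=g$, and $Y$ is a disjoint union of cones $(\R^{2m}\setminus\{0\})/\Gamma$. By (\ref{euclid}) the orders $|\Gamma|$ and the number of cones are bounded. So the constant lies in a finite set $\mathcal F$ depending only on $m$ and $\nu$.

We claim that $\Theta$ has a limit at infinity. Otherwise choose an interval $[\theta_1,\theta_2]$ which misses $\mathcal F$ and lies strictly between the lower and upper limits. There are $t_i>s_i\to\infty$ with $\Theta(s_i)=\theta_1$, $\Theta(t_i)=\theta_2$, and $\Theta\ge\theta_1$ on $[s_i,t_i]$. Take $R_i=s_i$. The monotonicity of $\Theta_Y$ forces $t_i/s_i\to\infty$, and $\Theta_Y=\theta_1$ on $[1,\infty)$. Multiplying $R_i$ by factors which tend to infinity slowly, we get a limit with $\Theta_Y\equiv\theta_1\notin\mathcal F$. This is absurd.

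Hence every limit $Y$ is a union of cones. Pull back their function $r^2/2$ to overlapping dyadic annuli of $M$. This gives smooth functions $\varphi_j$ with
$$
\varphi_j=r^2/2+o(r^2),\qquad |\nabla\varphi_j|=r+o(r),\qquad \nabla^2\varphi_j=g+o(1).
$$
By interpolation their gradients differ by $o(r)$ on the overlaps. A partition of unity then gives one function $\varphi$ with the same properties. Take $Z=\nabla\varphi$, and $K=\{\varphi\le\varphi_0\}$ with $\varphi_0$ large.

The flow lines of $Z$ make $M\setminus K$ a product. So for large $\rho$, a loop as in (ii) is contractible in $\{\rho/4\le r\le4\rho\}$. Its holonomy for the approximating flat metric is therefore trivial. The two connections differ by $o(\rho^{-1})$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{algebra}, Lemma \ref{cone} applies. Let $R=r(x)$ be large. Below, $o(\cdot)$ refers to $R\to\infty$. Take a unit $v\in T_xM$ with
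\begin{equation}\label{dirs}
|\langle e^{\theta J}v,Z\rangle|<R/2\qquad\mbox{for all }\theta .
\end{equation}
These $v$ form an open set, which is nonempty because $m\ge2$. Consider the disc of Section 2 with radius $10R$. As long as $r\ge R/2$ along $\gamma_\theta$, Lemma \ref{cone} gives $Z=Z(x)+sT+o(R)$ in a parallel frame. By (\ref{dirs}), $|Z|^2\ge\frac34R^2-o(R^2)$. So $r\ge R/2$ on the whole disc. In particular $\epsilon$ and $h$ in (\ref{eh}) are $o(1)$, and the boundary loop $c_0$ is contractible in $M\setminus K$.

We have $F(\lambda)=1+F'(1)(\lambda-1)+O((\lambda-1)^2)$ on all of $\R$. So (\ref{disc1}) and (\ref{F}) give, along $c_0$,
$$
\frac{((F(L)-1)X,X)}{(10R)^2}=\frac h{2A}+O(\epsilon h),\qquad \rho=10R+o(R).
$$
Thus $N(0)\ge1+h/10$. Moreover
$$
U-10RT=(L^2+a^2)^{-1}\big(A(X-10RT)-10R(L+1)(L-1)T\big),
$$
which is uniformly $o(R)$ by (\ref{disc1}). Hence $|Z-U|\le R+o(R)\le\rho/8$ on $c_0$.

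Run (\ref{flow}) from $c_0$. Consider the maximal time interval on which
\begin{equation}\label{boot}
N\ge1-\delta_0,\qquad \rho/2\le r\le2\rho\ \mbox{ along } c_t .
\end{equation}
There $\rho$ increases, and $c_t$ remains contractible in $M\setminus K$. So $\delta$ and $\varepsilon$ are $o(1)$, uniformly in $t$, and $N\le1+\delta_0$ by Lemma \ref{round}. By Theorem \ref{mono}, $N(t)\ge N(0)\ge1$. Now (\ref{round1}) gives
$$
|\nabla_t(Z-U)|\le|\nabla Z-\operatorname{id}|\,|U|+|\nabla_tU-U|\le\frac\rho8\le\frac18\frac{d\rho}{dt}.
$$
So $|Z-U|\le\rho/8$ persists. Together with (\ref{round1}) and $|Z|/r\to1$, this shows that the inequalities (\ref{boot}) remain strict. They therefore hold for all $t\ge0$.

It follows that $\rho(t)\ge e^t\rho(0)$, and $\delta(c_t)\to0$ as $t\to\infty$ by Lemma \ref{cone}. Since
$$
1+h/10\le N(t)\le1+C\delta(c_t),
$$
we conclude that $h=0$. Thus $H(v)=0$ on the open set (\ref{dirs}), and $\Rm(x)=0$.

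So $M$ is flat outside a compact set, and then flat everywhere by Theorem \ref{main1}. A complete flat K\"ahler manifold of Euclidean volume growth is $\C^m$.
\end{proof}

\begin{remark}
Before the last paragraph the sign of $H$ was used only near infinity. If in Theorem \ref{main2} it is assumed only outside a compact set, then $M$ is flat outside a compact set.
\end{remark}

Corollary \ref{coro} follows at once. For $r=r(x)$ and fixed small $\tau$, $|\Sc(x)|$ exceeds the average of $|\Sc|$ over $B_x(\tau r)$ by at most $C\tau r^{-2}$. By (\ref{euclid}) this average is $o(r^{-2})$. Hence $\Sc=o(r^{-2})$.

\section{The proof of Theorem \ref{example}}

It suffices to treat $m=2$, since one can then multiply by a flat torus. Let $P_k=\{\ell_j\ge0,\ |j|\le k\}\subset\R^2$ be an unbounded convex polygon. Here the $\ell_j$ are affine, the edges $\{\ell_j=0\}$ occur in this order, and the two unbounded ones ($j=\pm k$) are not parallel. Assume that each pair $d\ell_j,d\ell_{j+1}$ is a basis of $\Z^2$. The toric surface $M_k$ with moment polygon $P_k$ is a K\"ahler quotient of the flat $\C^{2k+1}$ by a torus. By Guillemin \cite{G}, its metric is
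$$
G_{ab}\,dx^adx^b+G^{ab}d\theta_ad\theta_b,\qquad G=\sum_{|j|\le k}\frac{d\ell_j^2}{2\ell_j}.
$$
Such quotients are known to have $H\ge0$; see Zhang \cite{Z}. Indeed the level set of the moment map is cut out by Hermitian quadratic forms. So its second fundamental form satisfies $\operatorname{II}(Jv,Jv)=\operatorname{II}(v,v)$ and $\operatorname{II}(v,Jv)=0$ for horizontal $v$, and the formulas of Gauss and O'Neill apply.

We also use Abreu's formula $\Sc=-\partial_a\partial_bG^{ab}$ \cite{A} in Donaldson's integrated form \cite{D}. For $\phi$ of bounded support,
\begin{equation}\label{abreu}
\int_{P_k}\Sc\phi\,dx=2\int_{\partial P_k}\phi\,d\varsigma-\int_{P_k}G^{ab}\phi_{ab}\,dx .
\end{equation}
Here $dx$ is any Lebesgue measure, and $|d\varsigma\wedge d\ell_j|=dx$ on the $j$-th edge.

Put $y_1=\ell_k$, $y_2=\ell_{-k}$ and $y=y_1+y_2$. For $|j|<k$ we have $d\ell_j=p_jdy_1+q_jdy_2$ with $p_j,q_j>0$. Let $\eta_k=\sum_{|j|<k}(p_j+q_j)$.

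\begin{lemma}\label{small}
If $\eta_k\le1$, then on $M_k$
$$
\limsup_{r\to\infty}\frac{r^2}{V_o(r)}\int_{B_o(r)}\Sc\,d\mu\le C\eta_k
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $G_0=dy_1^2/2y_1+dy_2^2/2y_2$. By Cauchy--Schwarz,
$$
d\ell_j^2\le(p_jy_1+q_jy_2)\Big(p_j\frac{dy_1^2}{y_1}+q_j\frac{dy_2^2}{y_2}\Big).
$$
So $G_0\le G\le(1+2\eta_k)G_0$ for large $y$, and there
$$
\frac{2y}{1+2\eta_k}\le|\nabla y|^2\le2y .
$$
In particular $\{y\le r^2/8\}\subset B_o(r)\subset\{y\le r^2\}$ for large $r$. Apply (\ref{abreu}), by approximation, to $\phi=(\lambda-y)_+$ with $dx=dy_1dy_2$. As $\lambda\to\infty$,
$$
\int_{P_k}\Sc\,(\lambda-y)_+\,dx\le2\lambda^2+O(\lambda)-\frac{2\lambda^2}{1+2\eta_k}\le4\eta_k\lambda^2+O(\lambda).
$$
Since $\Sc\ge0$, the choice $\lambda=2r^2$ gives $\int_{\{y\le r^2\}}\Sc\,dx\le16\eta_kr^2+O(1)$. The area of $\{y\le r^2/8\}$ is asymptotic to $r^4/128$, and the volume of $M_k$ projects to a constant multiple of $dx$.
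\end{proof}

Start with $\ell_{-1}=x^1$, $\ell_0=x^2$ and $\ell_1=1-x^1+2x^2$, and let $o$ be the point over the origin. Given $P_k$, define
$$
\ell_{\pm(k+1)}=n_k\ell_{\pm k}-\ell_{\pm(k-1)}+\Lambda_k .
$$
Take the integer $n_k$ large, and then $\Lambda_k$ large. The two new lines cut the two unbounded edges far out, and $P_{k+1}$ is again a polygon of the above kind. The old differentials are positive combinations of the two new ones, with coefficients $O(1/n_k)$. So we can fix $n_k$ with $\eta_{k+1}\le1/(k+1)$, whatever the value of $\Lambda_k$.

As $\Lambda_k\to\infty$, the two new terms of $G$ tend to zero smoothly on compact subsets of $P_k$. Hence $M_{k+1}$ converges to $M_k$ smoothly on compact sets. For $k\ge 2$, once $M_k$ is fixed, use Lemma \ref{small} to pick $r_k\ge k$ with
\begin{equation}\label{last}
\frac{r_k^2}{V_o(r_k)}\int_{B_o(r_k)}\Sc\,d\mu<\frac{2C}k .
\end{equation}
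Choose the successive $\Lambda_k$ so large that the $M_k$ converge smoothly on compact sets to a toric K\"ahler surface $M$, with polygon $\bigcap P_k$, and that all the inequalities (\ref{last}) persist in the limit.

Then $M$ has $H\ge0$. It is complete, since $\sqrt{2(\ell_1+\ell_{-1})}$ is proper and $1$-Lipschitz on every $M_k$ and on $M$. It is not flat, since each bounded edge is the image of a holomorphic sphere. By (\ref{last}), the lower limit in (\ref{mass}) is zero. \qed

\end{document}
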